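\documentclass[11pt,reqno]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=magenta]{hyperref}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\intO}{\int_\Omega}
\newcommand{\diam}{\operatorname{diam}\Omega}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{assumption}{Assumption}[section]
\newtheorem{remark}{Remark}[section]

\title{\bf\Large Finite-time collapse without symmetry and global existence at the critical mass in a non-local chemotaxis equation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider the equation $\partial_tv=\Delta v+\lambda e^v/\int_\Omega e^v$ with zero Dirichlet data in a smooth bounded planar domain. It describes chemotaxis of a population of mass $\lambda$ that diffuses much faster than its signal. Solutions are known to be global for $\lambda<8\pi$, while finite-time blow-up has been known for radial solutions in a disc. We prove three results for arbitrary domains and non-negative data. First, every solution is global at the critical mass $\lambda=8\pi$ and grows at most like $t^{1+o(1)}$. Second, if $\lambda\notin8\pi\N$, a solution is either bounded for all time or blows up in finite time. In particular, all solutions blow up in finite time when there is no steady state. Third, for these masses we determine the order of blow-up and show that the entire population collapses onto fewer than $\lambda/8\pi$ points. For $8\pi<\lambda<16\pi$ the limit is one Dirac measure of mass $\lambda$. The masses $16\pi,24\pi,\dots$ are not covered.
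\end{abstract}

\tableofcontents

\section{Introduction}

\subsection{Chemotaxis with fast cell diffusion}

Let $\Omega\subset\R^2$ be a bounded domain with smooth boundary. In the model of Keller and Segel \cite{KellerSegel}, the density $u$ of cells and the concentration $v$ of their attractant satisfy
\begin{equation}\label{KS}
\varepsilon\partial_tu=\nabla\cdot(\nabla u-u\nabla v),\qquad \tau\partial_tv=\Delta v+u .
\end{equation}
Suppose that the boundary absorbs the attractant and is impermeable to the cells, so that the mass $\lambda=\intO u$ is conserved. The system has two quasi-stationary reductions. A fast signal, $\tau=0$, gives the parabolic-elliptic system. Fast cells, $\varepsilon=0$, follow the Boltzmann distribution $u=\lambda e^v/\intO e^v$. With $\tau=1$, this leads to the problem studied by Wolansky \cite{Wolansky},
\begin{equation}\label{P}
\left\{\begin{aligned}
\partial_tv&=\Delta v+\lambda\frac{e^v}{\intO e^v}&&\text{in }\Omega\times(0,T),\\
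v&=0&&\text{on }\partial\Omega\times(0,T),\\
v(0)&=v_0&&\text{in }\Omega .
\end{aligned}\right.
\end{equation}
Its steady states solve the mean field equation of planar point vortices \cite{CLMP},
\begin{equation}\label{MF}
-\Delta v=\lambda\frac{e^v}{\intO e^v}\quad\text{in }\Omega,\qquad v=0\quad\text{on }\partial\Omega .
\end{equation}
Equations with other powers of the integral in the denominator arise in Ohmic heating and shear banding, see \cite{Lacey,BebernesLacey} and the monograph \cite{KSbook}.

\subsection{The blow-up problem}

Problem \eqref{P} is the $L^2$ gradient flow of the energy
\begin{equation}\label{energy}
E=\frac12\intO|\nabla v|^2-\lambda\ell,\qquad\text{where}\quad\ell:=\log\Big(\frac1{|\Omega|}\intO e^v\Big).
\end{equation}
By the Moser--Trudinger inequality and its sharpness \cite{Moser}, $E$ is bounded from below exactly when $\lambda\le8\pi$, and it is coercive when $\lambda<8\pi$. In the latter range all solutions are global \cite{Wolansky}.

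For large masses, \eqref{MF} may have no solution. This happens in a disc for $\lambda\ge8\pi$, and in a strictly star-shaped domain for all large $\lambda$ \cite{CLMP}. Kavallaris and Suzuki \cite{KavSuz} proved that, for masses above the range of steady states, $\intO e^v$ becomes unbounded in finite \emph{or infinite} time. For radial solutions in a disc with $\lambda>8\pi$, they showed that the time is finite and that the mass concentrates at the centre. To our knowledge, the following questions have remained open.
\begin{itemize}
\item[(Q1)] Can a solution of mass $8\pi$ blow up in finite time?
\item[(Q2)] Above $8\pi$, does blow-up take place in finite time if no symmetry is assumed?
\item[(Q3)] If it does, how fast is it, and where does the mass go?
\end{itemize}

\medskip
\noindent{\bf Comparison with related problems}: Unbounded sequences of solutions to \eqref{MF} with bounded mass have limiting mass in $8\pi\N$ \cite{NagasakiSuzuki}, and the local form of this quantisation is due to Brezis--Merle and Li--Shafrir \cite{BrezisMerle,LiShafrir}. In the parabolic-elliptic system, finite-time blow-up produces finitely many Dirac measures of quantised mass, together with an integrable remainder \cite{SenbaSuzuki,Suzuki}. The proofs rest on a bound for the rate at which mass enters a disc. No such bound is available for \eqref{P}, where the cells redistribute instantaneously. For the fully parabolic system in the whole plane, global existence at mass $8\pi$ was obtained recently by Hosono \cite{Hosono}.

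\subsection{Main goal and organisation}

\noindent{\bf Main goal and challenges}: We answer (Q1) in every domain, and (Q2)--(Q3) in every domain for all $\lambda\notin8\pi\N$.

At $\lambda=8\pi$ the energy does not control the height of a peak, so a further estimate is needed. Above $8\pi$, the difficulty is that the energy could tend to $-\infty$ slowly. A solution would then be global without ever being nearly stationary, and the elliptic theory would not apply to it directly. We apply that theory only on discs of radius about $\|\partial_tv\|_2^{-1}$, where the time derivative is a bounded perturbation. At larger scales we use nothing but the conservation of mass.

\medskip
\noindent{\bf Organisation}: Section~\ref{sec:results} contains the theorems and the ideas behind them. The critical mass is treated in Section~\ref{sec:critical}, finite-time blow-up in Section~\ref{sec:blowup}, and the rate and the collapse in Section~\ref{sec:collapse}. Section~\ref{sec:comments} lists what is left open. The known results that we use are stated in the appendices.

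\medskip
\noindent{\bf Notation}: We write $\|\cdot\|_p$ for the norm of $L^p(\Omega)$ and set
\[
k:=\frac{\lambda}{|\Omega|}e^{-\ell},\qquad u:=ke^v,\qquad K:=2+\|\partial_tv\|_2,\qquad d(x):=\operatorname{dist}(x,\R^2\setminus\Omega).
\]
Both $u$ and $v$ are extended by zero outside $\Omega$. We put $u(A):=\int_Au$, and $[v]_r(x)$ is the mean of $v$ over the disc $B_r(x)$. The positive constants $c,C$ may depend on $\Omega$, $\lambda$ and $v_0$, but not on time.

\section{Main results and key ideas}\label{sec:results}

\begin{assumption}\label{ass}
The mass $\lambda$ is positive, and $v_0\in C^2(\overline\Omega)$ is non-negative and vanishes on $\partial\Omega$.
\end{assumption}

The nonlinearity in \eqref{P} is locally Lipschitz on $L^\infty(\Omega)$. Hence there is a unique solution on a maximal interval $[0,T)$, which is non-negative, smooth for $t>0$, and continuously dependent on $v_0$. If $T<\infty$, it is unbounded. We have $\ell\ge0$, $u(\Omega)=\lambda$, and
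\begin{equation}\label{dissip}
E'(t)=-\|\partial_tv(t)\|_2^2 .
\end{equation}

Our first result concerns the critical mass. Its proof has three parts.
\begin{itemize}
\item \textit{An exponential moment}: For $\lambda\le8\pi$, the integral $\intO e^{v/2}$ grows at most linearly. The leading part of its derivative has a sign by the sharp Gagliardo--Nirenberg inequality of Del Pino and Dolbeault \cite{DPD}. Blanchet, Carlen and Carrillo \cite{BCC} used the same inequality for a second Lyapunov functional of the critical parabolic-elliptic system.
\item \textit{Shape and motion of a peak}: A peak of width $\delta$ leaves mass at most $C\delta^2(r^{-2}+K^2)$ beyond distance $r$. It cannot move or shrink without a corresponding change of $v$ in $L^2$.
\item \textit{Cost of a narrow peak}: It follows that $v$ is at least $4\log\frac1r$ at distance $r$ from a peak, up to a small multiple of $\log\log\frac1r$. Each dyadic annulus then adds an almost constant amount to $\intO e^{v/2}$, which limits the number of annuli.
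\end{itemize}

\begin{theorem}[Global existence at the critical mass]\label{thm:critical}
Let $\lambda=8\pi$. Then $T=\infty$, and for each $\theta>0$,
\[
\intO e^{v(t)/2}\le C(1+t),\qquad\|v(t)\|_\infty\le C_\theta(1+t)^{1+\theta},\qquad t\ge0 .
\]
\end{theorem}

For larger masses we bound the energy by its dissipation, following the strategy introduced by Winkler \cite{Winkler} for radial solutions of the fully parabolic system.
\begin{itemize}
\item \textit{Part of the mass stays spread out}: On scales below $1/K$, the elliptic theory allows mass to concentrate only in multiples of $8\pi$. If $\lambda\notin8\pi\N$, averaging $v$ over discs of radius $1/K$ therefore lowers $\ell$ by at most a constant.
\item \textit{A logarithmic inequality}: These averages are $O(\log K)$, because the source in \eqref{P} has fixed mass. Thus $-E\le C\log K$, and \eqref{dissip} becomes a differential inequality that explodes.
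\end{itemize}

\begin{theorem}[Boundedness or finite-time blow-up]\label{thm:alt}
Let $\lambda\notin8\pi\N$.
\begin{itemize}
\item[a)] Either $T<\infty$, or $v$ is bounded on $\Omega\times(0,\infty)$. In the second case, its $\omega$-limit set in $C^2(\overline\Omega)$ is non-empty and consists of solutions of \eqref{MF}.
\item[b)] If \eqref{MF} has no solution, then $T<\infty$ for every $v_0$.
\item[c)] There is a real number $E_*$, depending only on $\Omega$ and $\lambda$, such that $E(0)<E_*$ implies $T<\infty$. Such data exist in every domain if $\lambda>8\pi$.
\end{itemize}
\end{theorem}

\begin{remark}
In a disc, every solution with $\lambda=8\pi$ is thus global and unbounded, and every solution with $\lambda>8\pi$, $\lambda\notin8\pi\N$, blows up in finite time. The data need not be radial.
\end{remark}

To describe the singularity, let $S\subset\overline\Omega$ be the set of points having no neighbourhood in which $v$ stays bounded as $t\to T$. Two more ideas enter.
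\begin{itemize}
\item \textit{Growth costs energy}: The spread-out mass cannot appear quickly. On average, each increase of $\ell$ by a fixed amount dissipates a fixed amount of energy.
\item \textit{Circles that peaks do not cross}: On almost every circle, $v$ stays bounded in $H^{1/2}$ up to time $T$. This replaces the missing bound on the flux of mass.
\end{itemize}

\begin{theorem}[Blow-up rate and total collapse]\label{thm:collapse}
Let $\lambda\notin8\pi\N$ and $T<\infty$.
\begin{itemize}
\item[a)] For $t$ close to $T$, each of $\|v(t)\|_\infty$, $\|\nabla v(t)\|_2^2$, $\ell(t)$ and $-E(t)$ lies between $c\log\frac1{T-t}$ and $C\log\frac1{T-t}$.
\item[b)] The set $S$ is non-empty and has fewer than $\lambda/8\pi$ points. Moreover, $u(t)\to0$ locally uniformly in $\overline\Omega\setminus S$ as $t\to T$. In particular, if $\lambda<16\pi$, then $S=\{x_0\}$ and
\[
u(t)\rightharpoonup\lambda\,\delta_{x_0}\quad\text{in the sense of measures as }t\to T .
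\]
\item[c)] All data that satisfy Assumption~\ref{ass} and are sufficiently close to $v_0$ in $C^2(\overline\Omega)$ lead to finite-time blow-up, and the blow-up time is continuous at $v_0$.
\end{itemize}
\end{theorem}

\begin{remark}
The two reductions of \eqref{KS} thus have different singularities. With a fast signal, the collapsed mass is quantised. With fast cells, no mass is left behind, and a single collapse can have any mass in $(8\pi,16\pi)$.
\end{remark}

\section{Global existence at the critical mass}\label{sec:critical}

\subsection{Estimates valid for every mass}

The two lemmas of this subsection hold for all $\lambda>0$ and are used throughout the paper.

\begin{lemma}[Oscillation bounds]\label{lem:osc}
For all $t<T$, $x\in\R^2$ and $r>0$, we have $\|v\|_1\le C$ and
\begin{gather}
\frac1{r^2}\int_{B_r(x)}\big|v-[v]_r(x)\big|+\frac1r\int_{\partial B_r(x)}\big|v-[v]_r(x)\big|\le C,\label{osc1}\\
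\big|[v]_s(y)-[v]_r(x)\big|\le C\Big(1+\log\frac rs\Big)\quad\text{if }B_s(y)\subset B_r(x),\label{osc2}\\
[v]_r(x)\le C\log\Big(2+\frac{d(x)}r\Big).\label{osc3}
\end{gather}
Here $C$ depends only on $\Omega$, $\lambda$ and an upper bound for $\|\Delta v_0\|_1$.
\end{lemma}

\begin{proof}
Put $F(t)=u(t)$ for $t\ge0$ and $F(t)=-\Delta v_0$ for $t<0$. Duhamel's formula for the Dirichlet heat semigroup reads
\begin{equation}\label{duhamel}
v(t)=\int_0^\infty e^{s\Delta}F(t-s)\,ds .
\end{equation}
Since $F$ is bounded in $L^1(\Omega)$, the kernel estimate \eqref{kernel} gives
\[
\int_{B_r(x)}|\nabla v|\le C\int_0^\infty e^{-cs}\min\{s^{-1/2},r^2s^{-3/2}\}\,ds\le C\min\{r,1\}.
\]
The Poincar\'e and trace inequalities in $W^{1,1}$ yield $\|v\|_1\le C$ and \eqref{osc1}. Applying \eqref{osc1} along a chain of nested discs of doubling radii gives \eqref{osc2}. Finally, let $R=2\max\{r,d(x)\}$. A fixed proportion of $B_R(x)$ lies outside $\Omega$, where $v=0$. Hence $[v]_R(x)\le C$ by \eqref{osc1}, and \eqref{osc3} follows from \eqref{osc2}.
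\end{proof}

\begin{lemma}[Control by $\ell$]\label{lem:ell}
Let $\ell^*(t):=\max_{[0,t]}\ell$. There is $C_1>0$ such that
\begin{gather}
\|\nabla v\|_2^2\le2\lambda\ell+C,\qquad\Big|\frac d{dt}e^{-C_1\ell}\Big|\le C\|\partial_tv\|_2,\label{ell1}\\
\|\nabla v\|_\infty\le Ce^{C_1\ell^*},\qquad\|v\|_\infty\le C(1+\ell^*).\label{ell2}
\end{gather}
\end{lemma}

\begin{proof}
The first bound follows from $E(t)\le E(0)$. Together with \eqref{MT} applied to $3v$, it gives $\|u\|_3\le Ce^{C_1\ell}$. Since $\lambda\ell'=\intO u\,\partial_tv$, the second bound follows. By \eqref{kernel}, $\nabla e^{s\Delta}$ maps $L^3$ to $L^\infty$ with norm at most $Cs^{-5/6}e^{-cs}$, so \eqref{duhamel} gives the third bound. For the last one, use $v(x)\le[v]_r(x)+r\|\nabla v\|_\infty$ and \eqref{osc3} with $r=e^{-C_1\ell^*}$.
\end{proof}

\subsection{An exponential moment}

\begin{lemma}\label{lem:moment}
If $\lambda\le8\pi$, then $\intO e^{v(t)/2}\le C(1+t)$ for all $t<T$.
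\end{lemma}

\begin{proof}
Let $f=e^{v/4}\ge1$. The outer normal derivative of $v$ is non-positive, so integration by parts gives
\[
\frac d{dt}\intO e^{v/2}\le-4\intO|\nabla f|^2+\frac\lambda2\,\frac{\intO f^6}{\intO f^4}.
\]
The function $g=\min\{f,2(f-1)\}$ belongs to $H^1_0(\Omega)$, satisfies $0\le g\le f$, and equals $f$ where $f\ge2$. By \eqref{GN},
\[
\frac{\intO f^6}{\intO f^4}\le64+\frac1\pi\intO|\nabla g|^2
=64+\frac1\pi\intO|\nabla f|^2+\frac3\pi\int_{\{f<2\}}|\nabla f|^2 .
\]
On $\{f<2\}$ we have $v<3$ and $|\nabla f|^2\le\frac14|\nabla v|^2$. Since $\lambda/2\pi\le4$, we obtain
\[
\frac d{dt}\intO e^{v/2}\le32\lambda+3\int_{\{v<3\}}|\nabla v|^2 .
\]
Next, test \eqref{P} with $\min\{v,3\}$. With $\Phi(z)=\int_0^z\min\{s,3\}\,ds\ge0$, this gives
\[
\frac d{dt}\intO\Phi(v)+\int_{\{v<3\}}|\nabla v|^2\le3\lambda .
\]
Hence the derivative of $\intO(e^{v/2}+3\Phi(v))$ is at most $41\lambda$.
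\end{proof}

\subsection{Shape and motion of a peak}

For the rest of this section, $\lambda=8\pi$.

\begin{lemma}\label{lem:tail}
Let $m>0$ and $0<r\le2\diam$. If $u(B_{r/2}(x))\ge m$, then
\[
\int_{\Omega\setminus B_r(x)}e^v\le C_m\,r^2e^{[v]_r(x)} .
\]
\end{lemma}

\begin{proof}
Let $h$ equal $v$ outside $B_r(x)$ and be its harmonic extension inside. By orthogonality and \eqref{ell1},
\begin{equation}\label{split}
\int_{\R^2}|\nabla h|^2+\int_{\R^2}|\nabla(v-h)|^2=\|\nabla v\|_2^2\le16\pi\ell+C .
\end{equation}
Poisson's formula and \eqref{osc1} give $h\le[v]_r(x)+C$ in $B_{r/2}(x)$. Applying \eqref{MT} to $v-h$ in $B_r(x)$, we find
\[
e^\ell\le C_m\int_{B_{r/2}(x)}e^v\le C_m\,r^2e^{[v]_r(x)}\exp\Big(\frac1{16\pi}\int_{\R^2}|\nabla(v-h)|^2\Big).
\]
The function $h$ is supported in a disc of fixed radius, and \eqref{MT} in that disc gives
\[
\int_{\Omega\setminus B_r(x)}e^v\le C\exp\Big(\frac1{16\pi}\int_{\R^2}|\nabla h|^2\Big).
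\]
Multiply these two inequalities and use \eqref{split}.
\end{proof}

At each time, let $B_\delta(X)$ be a disc of smallest radius with $u(B_\delta(X))\ge7\pi$. Then $0<\delta\le\diam$. Define
\[
\mu(r):=u\big(\Omega\setminus B_r(X)\big),\qquad\psi(r):=r^2e^{[v]_r(X)-\ell}.
\]
By \eqref{osc2}, the values of $\psi$ at comparable radii are comparable.

\begin{lemma}[Shape of a peak]\label{lem:shape}
There are $r_0\in(0,\min\{\frac1{10},\diam\})$ and $\gamma>0$ such that the following hold at all times.
\begin{itemize}
\item[a)] We have $\psi(\delta)\ge c$ and $\ell\le C\log(2+1/\delta)$.
\item[b)] If $\delta\le r_0$, then $B_{4r_0}(X)\subset\Omega$, and $\psi(r)\le C(s/r)^\gamma\psi(s)$ for $\delta\le s\le r\le4\diam$.
\item[c)] For every $r>0$, we have $\mu(r)\le C\delta^2(r^{-2}+K^2)$.
\end{itemize}
\end{lemma}

\begin{proof}
\textit{Part a.} Cover $B_\delta(X)$ by a fixed number of discs of radius $\delta/4$ centred in it. One of them, $B_{\delta/4}(x)$, has mass at least $c$. By the minimality of $\delta$, the mass outside $B_{\delta/2}(x)$ is at least $\pi$. Lemma~\ref{lem:tail} and \eqref{osc2} give $\psi(\delta)\ge c$. The bound on $\ell$ then follows from \eqref{osc3}.

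\smallskip
\textit{Part b.} Let $r=2\delta+d(X)$, so that $[v]_r(X)\le C$ by \eqref{osc3}. If $r$ is small, Lemma~\ref{lem:tail} gives $|\Omega|/2\le Cr^2$. Thus $2\delta+d(X)\ge6r_0$ for some $r_0>0$, which proves the inclusion.

Now let $2\delta\le r\le2r_0$. Jensen's inequality on $B_{2r}(X)\setminus B_r(X)$, together with \eqref{osc1}, gives the first of the inequalities
\begin{equation}\label{mupsi}
c\,\psi(r)\le\mu(r)-\mu(2r)\le\mu(r)\le C\psi(r),
\end{equation}
and Lemma~\ref{lem:tail} gives the last. Hence $\mu(2r)\le(1-c)\mu(r)$. Iterating, we see that $\mu$ and $\psi$ decay like a power of $r$ in this range. The remaining radii are comparable to $\delta$ or to $r_0$.

\smallskip
\textit{Part c.} Put $R=\min\{r_0,1/K\}$. Since $R^{-1}\le CK$ and $\mu$ is non-increasing and bounded, it suffices to prove $\mu(r)\le C\delta^2/r^2$ for $2\delta\le r\le R$. Let $\bar v(s)$ be the mean of $v$ on $\partial B_s(X)$. Integrating \eqref{P} over $B_s(X)$ yields
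\[
-2\pi s\,\bar v'(s)=8\pi-\mu(s)-\int_{B_s(X)}\partial_tv\ge8\pi-C(\delta/s)^\gamma-2Ks,\qquad\delta\le s\le R .
\]
Therefore $\bar v(\delta)-\bar v(r)\ge4\log(r/\delta)-C$. By \eqref{osc1}, this means $\psi(r)\le C(\delta/r)^2\psi(\delta)$. Since $\psi(\delta)\le C$ by Jensen's inequality, \eqref{mupsi} completes the proof.
\end{proof}

\begin{lemma}[Motion of a peak]\label{lem:motion}
Let $t<t_*<T$. Denote the discs at these two times by $B_\delta(X)$ and $B_{\delta_*}(X_*)$, and assume $\delta_*\le r_0$. Then
\[
\delta+|X-X_*|\le C\Big(\delta_*+\int_t^{t_*}K\Big).
\]
\end{lemma}

\begin{proof}
Let $R=\delta+|X-X_*|\le4\diam$ and $s=\vartheta R$. The constant $\vartheta\le1/8$ will be fixed below, small enough that $s\le r_0$. We may assume $s\ge\delta_*$, as otherwise there is nothing to prove. We compare the values of
\[
Q:=[v]_s(X_*)-[v]_R(X_*)
\]
at the two times. Lemma~\ref{lem:shape}b gives $Q(t_*)\ge(2+\gamma)\log(1/\vartheta)-C$.

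At time $t$ we claim that
\[
\int_{B_s(X_*)}e^v\le CR^2e^{[v]_R(X_*)} .
\]
Note that $B_s(X_*)\subset\Omega$. If $\delta\ge R/8$, the integral is at most $Ce^\ell$, and the claim follows from Lemma~\ref{lem:shape}a and \eqref{osc2}. If $\delta<R/8$, then $B_s(X_*)$ is disjoint from $B_{R/2}(X)$, and the claim follows from Lemma~\ref{lem:tail} and \eqref{osc2}. By Jensen's inequality, $Q(t)\le2\log(1/\vartheta)+C$.

The constants do not depend on $\vartheta$, so we can fix $\vartheta$ such that $Q(t_*)-Q(t)\ge1$. On the other hand, $|Q'|\le2K/s$ by the Cauchy--Schwarz inequality. Hence $s\le2\int_t^{t_*}K$.
\end{proof}

\subsection{Cost of a narrow peak, and global existence}

\begin{proof}[Proof of Theorem~\ref{thm:critical}]
By \eqref{MT}, the energy is bounded from below, so $\int_0^T\|\partial_tv\|_2^2<\infty$. Given $\kappa\in(0,1)$, choose $h\in(0,\min\{1,T\})$ such that $\int_IK^2\le\kappa$ for every interval $I\subset[0,T)$ of length $h$. In this proof, only constants with the subscript $\kappa$ depend on $\kappa$ or $h$.

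Fix $t_*\in[h,T)$ with $\delta_*\le r_0$, in the notation of Lemma~\ref{lem:motion}. Let $\delta_*\le r\le r_0$ and $L=\log(1/r)\ge2$. For $t\in I:=[t_*-h,t_*]$ set
\[
\tau(t)=t_*-t+r^2,\qquad q(t)=\int_t^{t_*}K,\qquad\omega(t)=\intO u(t)\min\Big\{\frac{|x-X_*|^2}{\tau(t)},1\Big\}.
\]

\noindent\underline{\it Step 1: The mass stays close to $X_*$.} Lemmas~\ref{lem:shape}c and~\ref{lem:motion} give, at time $t$ and for all $s>0$,
\[
u\big(\Omega\setminus B_s(X_*)\big)\le C\min\big\{1,(r^2+q^2)(s^{-2}+K^2)\big\}.
\]
Multiply by $2s/\tau$ and integrate over $0<s<\sqrt\tau$. With the increasing function $\beta(b)=b\log(e+1/b)$, we get
\[
\omega\le C\beta(r^2/\tau)+C\beta(q^2/\tau)+C(r^2+q^2)K^2 .
\]
We integrate this against $dt/\tau$ over $I$. The first term contributes at most $C\int_0^1\beta(b)\,db/b\le C$. The third contributes at most $C$, because $q^2\le\kappa(t_*-t)$ and hence $r^2+q^2\le\tau$. For the second term we use
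\[
\beta(b)\le b\log(e+L^2)+\beta(L^{-2}),\qquad\int_I\frac{dt}\tau\le CL,
\]
and Hardy's inequality
\[
\int_I\frac{q^2}{(t_*-t)^2}\,dt\le4\int_IK^2\le4\kappa .
\]
Altogether,
\begin{equation}\label{omega}
\int_I\frac\omega\tau\,dt\le C\kappa\log L+C .
\end{equation}

\noindent\underline{\it Step 2: A lower bound for $v$.} Take a cut-off function $0\le\zeta\le1$ that equals $1$ on $B_{r_0}(X_*)$, is supported in $B_{2r_0}(X_*)$, and has $C^2$ norm at most $C$. Let
\[
\varphi(x,t)=\frac{\zeta(x)}{4\pi\tau(t)}\exp\Big(-\frac{|x-X_*|^2}{4\tau(t)}\Big).
\]
Then $|\partial_t\varphi+\Delta\varphi|\le C$ and $4\pi\tau\varphi\ge1-C\min\{|x-X_*|^2/\tau,1\}$. Since $\|v\|_1\le C$,
\[
\frac d{dt}\intO v\varphi\ge\intO u\varphi-C\ge\frac2\tau-C\frac\omega\tau-C .
\]
At $t=t_*-h$ the integral $\intO v\varphi$ is non-negative. At $t=t_*$ it is at most $[v]_r(X_*)+C$, as one sees by summing \eqref{osc1}--\eqref{osc2} over dyadic annuli. Integrating over $I$ and using \eqref{omega}, we conclude that
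\[
[v(t_*)]_r(X_*)\ge4L-2C_2\kappa\log L-C_\kappa,
\]
where $C_2$ is independent of $\kappa$.

\medskip
\noindent\underline{\it Step 3: Summation over annuli.} By Jensen's inequality and \eqref{osc1},
\[
\int_{B_{2r}(X_*)\setminus B_r(X_*)}e^{v(t_*)/2}\ge c_\kappa L^{-C_2\kappa}\ge c_\kappa\Big(\log\frac1{\delta_*}\Big)^{-C_2\kappa}.
\]
Take $\kappa<1/C_2$ and sum over $r=2^j\delta_*\le r_0$. There are at least $c\log(1/\delta_*)$ such radii. Lemma~\ref{lem:moment} therefore gives
\[
\Big(\log\frac1{\delta_*}\Big)^{1-C_2\kappa}\le C_\kappa(1+t_*).
\]
By Lemma~\ref{lem:shape}a, $\ell(t_*)\le C_\kappa(1+t_*)^{1/(1-C_2\kappa)}$. This bound also holds if $\delta_*>r_0$, by the same lemma, and if $t_*<h$, by continuity. Now \eqref{ell2} shows that $T=\infty$. Since $\kappa$ can be arbitrarily small, it also gives the stated growth.
\end{proof}

\section{Finite-time blow-up without symmetry}\label{sec:blowup}

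From now on, $\lambda\notin8\pi\N$.

\subsection{Part of the mass stays spread out}

\begin{lemma}\label{lem:key}
At every time $t\in(0,T)$,
\begin{equation}\label{key}
\intO e^v\le C\intO e^{[v]_{1/K}},\qquad\text{and consequently}\qquad\ell\le C_3\log K .
\end{equation}
The constants depend only on $\Omega$, $\lambda$ and an upper bound for $\|\Delta v_0\|_1$.
\end{lemma}

\begin{proof}
The second inequality follows from the first and \eqref{osc3}. Suppose that the first fails. Then there is a sequence of solutions and times, along which Lemma~\ref{lem:osc} holds with a fixed constant, such that
\begin{equation}\label{contra}
k\intO e^{[v]_{1/K}}\to0 .
\end{equation}
We omit the index of the sequence and show that $\lambda\in8\pi\N$.

\medskip
\noindent\underline{\it Step 1: Rescaling.} For $x\in\Omega$ let $\varrho(x)=\frac1{100}\min\{1/K,d(x)\}$. This function has Lipschitz constant at most $\frac1{100}$. Given $x$, write $\varrho=\varrho(x)$ and define
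\[
W(y)=v(x+\varrho y)+\log(k\varrho^2)\quad\text{for }y\in B_{20}(0),\qquad\overline W=[v]_\varrho(x)+\log(k\varrho^2).
\]
The measure $e^W\,dy$ is $u\,dx$ in the new variables. We have $-\Delta W=e^W-g$, where
\[
g(y)=\varrho^2\,\partial_tv(x+\varrho y),\qquad\|g\|_{L^2(B_{20})}\le\varrho K\le1 .
\]
Let $\phi$ solve $\Delta\phi=g$ in $B_{20}$ with zero boundary values. It is bounded in $H^2$, hence in $C^{1/2}(\overline{B_{20}})$, and
\begin{equation}\label{liouville}
-\Delta(W-\phi)=e^\phi\,e^{W-\phi}\quad\text{in }B_{20}.
\end{equation}
By Lemma~\ref{lem:osc}, $\|W-\overline W\|_{L^1(B_{20})}\le C$. Moreover,
\begin{equation}\label{compare}
[v]_\varrho(x)\le[v]_{1/K}(z)+C\qquad\text{for all }z\in B_\varrho(x).
\end{equation}
This follows from \eqref{osc2} if $d(x)\ge1/K$. Otherwise the left-hand side is bounded by \eqref{osc3}. Exponentiating \eqref{compare}, integrating in $z$ and using \eqref{contra}, we see that $\overline W\to-\infty$ uniformly in $x$.

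\medskip
\noindent\underline{\it Step 2: Points of small mass.} Call $x$ regular if $u(B_{2\varrho(x)}(x))\le1$. For such a point write $W=N+\phi+H$ in $B_2$, where $-\Delta N=e^W$ in $B_2$, $N=0$ on $\partial B_2$, and $H$ is harmonic. By Lemma~\ref{lem:BM}, $e^N$ is bounded in $L^2(B_2)$. As $N\ge0$, it follows that $\|H-\overline W\|_{L^1(B_2)}\le C$, and so $H\le\overline W+C$ in $B_1$.

Thus $e^W$ is bounded in $L^2(B_1)$ and in $L^1(B_2)$, which implies $N(0)\le C$. Hence $W(0)\le\overline W+C$. By \eqref{compare},
\[
u(x)\le Ck\,e^{[v]_{1/K}(x)} .
\]
In view of \eqref{contra}, the total mass of the regular points tends to zero.

\medskip
\noindent\underline{\it Step 3: The remaining points.} Choose a maximal family of disjoint discs $B_{2\varrho(x_j)}(x_j)$ with non-regular centres. It has at most $\lambda$ members. Since $\varrho$ is $\frac1{100}$-Lipschitz, the discs $B_{5\varrho(x_j)}(x_j)$ cover all non-regular points. Passing to a subsequence, we may assume that the number of discs is constant.

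Apply Lemma~\ref{lem:LS} to \eqref{liouville} around each $x_j$. Along a subsequence, the weights $e^\phi$ converge uniformly to a positive function. The locally bounded alternative is excluded because $\overline W\to-\infty$. Hence, in the coordinates centred at $x_j$, the measures $e^W\,dy$ converge to a finite sum of Dirac measures with masses in $8\pi\N$.

If two discs $B_{6\varrho(x_i)}(x_i)$ and $B_{6\varrho(x_j)}(x_j)$ meet, their radii are comparable. So we may also assume that each such pair is either always disjoint, or has convergent relative position and ratio of radii. Choose $a\in(5,6)$ so that, in each coordinate system, none of the Dirac measures lies on the limit of a circle $\partial D_i$, where $D_i=B_{a\varrho(x_i)}(x_i)$. Only finitely many values of $a$ are excluded.

The mass of each set $D_j\setminus\bigcup_{i<j}D_i$ now converges to an integer multiple of $8\pi$. These sets are disjoint, and the mass outside their union tends to zero by Step~2. Therefore $\lambda\in8\pi\N$, a contradiction.
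\end{proof}

\subsection{Energy estimate, and the blow-up alternative}

\begin{lemma}[Remaining lifetime]\label{lem:life}
Let $\alpha=2/(\lambda C_3)$. If $e^{\alpha E(t)}\le\frac1{16}$ at some time $t<T$, then
\[
T-t\le\frac4\alpha\,e^{\alpha E(t)} .
\]
\end{lemma}

\begin{proof}
By \eqref{energy} and \eqref{key}, $-E\le\lambda\ell\le\lambda C_3\log K$, that is, $K^2\ge e^{-\alpha E}$. As $E$ is non-increasing, $K\ge4$ on $(t,T)$, and so $\|\partial_tv\|_2\ge K/2$ there. Now \eqref{dissip} gives $(e^{\alpha E})'\le-\alpha/4$ on $(t,T)$. The claim follows because $e^{\alpha E}$ is positive.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:alt}]
Suppose $T=\infty$. By Lemma~\ref{lem:life}, the energy is bounded from below, and hence $\int_0^\infty\|\partial_tv\|_2^2<\infty$. For large $t$, the interval $[t,t+1]$ therefore contains a time $t'$ with $K(t')\le3$. By \eqref{key}, $\ell(t')\le C$. Then \eqref{ell1} gives
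\[
e^{-C_1\ell(t)}\ge c-C\int_t^{t+1}\|\partial_tv\|_2,
\]
and the integral tends to zero as $t\to\infty$. Thus $\ell$ is bounded, and so is $v$ by \eqref{ell2}. By parabolic regularity, $\{v(t):t\ge1\}$ is precompact in $C^2(\overline\Omega)$. By \eqref{dissip} and LaSalle's invariance principle, its limit points are steady states. This proves Part a, and Part b follows.

For Part c, regard a solution of \eqref{MF} as a solution of \eqref{P}. It has $\|\Delta v\|_1=\lambda$ and $K=2$. By Lemma~\ref{lem:key}, its energy is at least some $E_*$ depending only on $\Omega$ and $\lambda$. If $E(0)<E_*$, no steady state can be a limit point, and Part a gives $T<\infty$. Finally, for $\lambda>8\pi$ the energy is unbounded from below on non-negative functions in $C_c^\infty(\Omega)$, by the sharpness of \eqref{MT}.
\end{proof}

\section{Blow-up rate and total collapse}\label{sec:collapse}

In this section, $\lambda\notin8\pi\N$ and $T<\infty$. We write $\sigma(t):=1+\log\frac T{T-t}$.

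\subsection{Blow-up rate}

\begin{lemma}\label{lem:lower}
For $0<t<T$,
\[
\int_0^tK^2\le C\sigma(t),\qquad\int_t^TK\sqrt\sigma\le C(T-t)^{1/3},\qquad\ell(t)\ge c\,\sigma(t)-C .
\]
\end{lemma}

\begin{proof}
Lemma~\ref{lem:life} gives $-E\le C\sigma$, which is the first bound in view of \eqref{dissip}. Split $(t,T)$ at the times $T-2^{-j}(T-t)$ and apply the Cauchy--Schwarz inequality on each piece. This yields
\[
\int_t^TK\sqrt\sigma\le C\sum_{j\ge0}\big(2^{-j}(T-t)\big)^{1/2}\big(\sigma(t)+j\big)\le C(T-t)^{1/3}.
\]
Since $v$ is unbounded, \eqref{ell2} shows that $\ell(t_n)\to\infty$ along some sequence $t_n\to T$. Integrating \eqref{ell1} from $t$ to $t_n$ and letting $n\to\infty$, we get $e^{-C_1\ell(t)}\le C(T-t)^{1/3}$.
\end{proof}

\begin{lemma}[Growth costs energy]\label{lem:cost}
For $0<t_*<T$, we have $\ell(t_*)\le C+C\int_0^{t_*}K^2$.
\end{lemma}

\begin{proof}
Let $s(t)=\int_0^tK$, which is bounded by Lemma~\ref{lem:lower}. For two times $t'<t$ and $\rho=1/K(t)$, the Cauchy--Schwarz inequality gives
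\[
[v(t)]_\rho\le[v(t')]_\rho+K(t)\big(s(t)-s(t')\big).
\]
By Jensen's inequality, $\intO e^{[v(t')]_\rho}\le\intO e^{v(t')}+C$. Inserting both facts in \eqref{key}, we obtain
\begin{equation}\label{twotimes}
\ell(t)\le\ell(t')+C_4+K(t)\big(s(t)-s(t')\big).
\end{equation}

Consider the levels $\ell_j=\ell(0)+j(C_4+1)$. Let $n$ be the largest integer with $\ell_n\le\ell(t_*)$. We may assume $n\ge2$. For $0\le j\le n$, let $t_j$ be the last time in $[0,t_*]$ at which $\ell=\ell_j$. Then $t_0<\dots<t_n$, and $\ell\ge\ell_j$ on $[t_j,t_*]$. By \eqref{ell1}, the increments $s_j:=s(t_{j+1})-s(t_j)$ satisfy
\[
ce^{-Cn}\le s_j\le C .
\]
For $t\in[t_{j+1},t_{j+2}]$, inequality \eqref{twotimes} with $t'=t_j$ gives $K(t)\ge1/(s(t)-s(t_j))$. Hence
\[
\int_{t_{j+1}}^{t_{j+2}}K^2\ge\int_{t_{j+1}}^{t_{j+2}}\frac{s'(t)}{s(t)-s(t_j)}\,dt=\log\Big(1+\frac{s_{j+1}}{s_j}\Big).
\]
Sum over $0\le j\le n-2$ and use the convexity of $z\mapsto\log(1+e^z)$:
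\[
\int_0^{t_*}K^2\ge(n-1)\log\Big(1+\Big(\frac{s_{n-1}}{s_0}\Big)^{1/(n-1)}\Big)\ge cn .
\]
Since $\ell(t_*)<\ell_{n+1}$, the lemma follows.
\end{proof}

Combining these lemmas with \eqref{dissip} and Lemma~\ref{lem:ell}, we have for $t$ close to $T$
\begin{equation}\label{rates}
c\sigma\le\ell\le-CE\le C\sigma,\qquad\|v\|_\infty+\|\nabla v\|_2^2\le C\sigma,\qquad\|\nabla v\|_\infty\le e^{C\sigma}.
\end{equation}

\subsection{Circles that peaks do not cross}

\begin{lemma}\label{lem:circle}
Let $x_0\in\overline\Omega$. For almost every $r>0$ there is $C_r>0$ such that
\begin{equation}\label{good}
v(x,t)\le\Theta(t):=C_r\sqrt{\sigma(t)}\qquad\text{for all }x\in\partial B_r(x_0)\text{ and }t<T .
\end{equation}
\end{lemma}

\begin{proof}
Fix $t_1\in(0,T)$ such that \eqref{rates} holds on $[t_1,T)$. The extension of $v$ by zero is locally Lipschitz on $\R^2\times[t_1,T)$. Let $a_n(r,t)$, $n\in\mathbb Z$, be its Fourier coefficients on $\partial B_r(x_0)$, and put $Z(r,t)=\sum_n(1+|n|)|a_n|^2$. Then
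\[
Z(r,t)\le Z(r,t_1)+2\int_{t_1}^T\Big(\sum_n|\partial_ta_n|^2\Big)^{1/2}\Big(\sum_n(1+|n|)^2|a_n|^2\Big)^{1/2}.
\]
Integrate the last term in $r$ over a compact subinterval of $(0,\infty)$. By Parseval's identity and the Cauchy--Schwarz inequality, the result is at most
\[
C\int_{t_1}^TK\|v\|_{H^1(\Omega)}\le C\int_{t_1}^TK\sqrt\sigma<\infty,
\]
where we used \eqref{rates} and Lemma~\ref{lem:lower}. Thus $\sup_{t_1\le t<T}Z(r,t)<\infty$ for almost every $r$.

For such $r$, split the Fourier series at $|n|=M\ge2$, as in \cite{BrezisGallouet}:
\[
\sup_{\partial B_r(x_0)}v\le C_r\sqrt{\log M}+C_rM^{-1/2}\|\nabla v\|_\infty .
\]
Choose $M=2+\|\nabla v\|_\infty^2$ and use \eqref{rates}. On $[0,t_1]$ the solution is bounded.
\end{proof}

We call a disc $B_r(x_0)$ \emph{good} if it satisfies \eqref{good}. We also define
\[
\mathcal T:=\{t_0\in(0,T):\ \ell(t)\ge\ell(t_0)\text{ for all }t\in[t_0,T)\}.
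\]
Since $\ell$ is continuous and tends to infinity, $\mathcal T$ contains times arbitrarily close to $T$.

\begin{lemma}[Mass near a blow-up point]\label{lem:mass}
Let $x_0\in S$, and let $B$ be a good disc centred at $x_0$. Then $u(B)\ge\frac1{16}$ at all times $t_0\in\mathcal T$ sufficiently close to $T$.
\end{lemma}

\begin{proof}
The function $g=e^{v/2}$ satisfies $\partial_tg\le\Delta g+\frac k2g^3$. Let $f=(g-e^{\Theta/2})_+$ on $D=B\cap\Omega$. By \eqref{good}, $f$ vanishes on $\partial D$. On its support, $g^3f\le g^4\le8(f^4+e^{2\Theta})$. Since $\Theta$ is increasing, testing with $2f$ and using \eqref{Lady} gives
\[
\frac d{dt}\int_Df^2\le\Big(16k\int_Df^2-2\Big)\int_D|\nabla f|^2+8|\Omega|ke^{2\Theta}.
\]
The last term is bounded on $(0,T)$ by a constant $C_B$, because $k\le Ce^{-c\sigma}$ and $\Theta=O(\sqrt\sigma)$.

Let $t_0\in\mathcal T$ be so close to $T$ that $C_Bk(t_0)(T-t_0)<\frac1{16}$. Suppose that $u(B)<\frac1{16}$ at this time, so that $k(t_0)\int_Df^2(t_0)<\frac1{16}$. For $t\ge t_0$ we have $k(t)\le k(t_0)$. Hence $\frac d{dt}\int_Df^2\le C_B$ as long as $k(t_0)\int_Df^2\le\frac18$. By the choice of $t_0$, this condition persists up to time $T$.

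Consequently, with constants that may depend on $B$ and $t_0$,
\[
\|u\|_{L^1(D)}\le2k\Big(\int_Df^2+|D|e^\Theta\Big)\le Ce^{-c\sigma}\qquad\text{on }(t_0,T).
\]
On the other hand, $\|u\|_\infty\le Ce^{C\sigma}$ by \eqref{rates}. By interpolation, $u$ is bounded in $L^p(D)$ up to time $T$ if $p>1$ is sufficiently close to $1$.

In Duhamel's formula, the contribution of $u\mathbf 1_D$ is now bounded, since $e^{s\Delta}$ maps $L^p$ to $L^\infty$ with norm at most $Cs^{-1/p}$. The contribution of $u\mathbf 1_{\Omega\setminus D}$ is bounded near $x_0$ by \eqref{kernel}. This contradicts $x_0\in S$.
\end{proof}

\subsection{Total collapse}

\begin{proof}[Proof of Theorem~\ref{thm:collapse}]
\textit{Part a.} Combine \eqref{rates} with $\|v\|_\infty\ge\ell$ and with $\|\nabla v\|_2^2\ge16\pi\ell-C$, which is \eqref{MT}.

\smallskip
\textit{Part b.} The set $S$ is non-empty because $v$ is unbounded and $\overline\Omega$ is compact. Let $x_1,\dots,x_N$ be distinct points of $S$. Choose disjoint good discs $B_1,\dots,B_N$ centred at them, with a common function $\Theta$ in \eqref{good}. We add the Moser--Trudinger inequalities on these discs, an idea of Chen and Li \cite{ChenLi}.

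At times in $\mathcal T$ close to $T$, Lemma~\ref{lem:mass} and \eqref{MT}, applied to $(v-\Theta)_+\in H_0^1(B_i)$, give
\[
\frac1{16}\le u(B_i)\le C\exp\Big(\Theta-\ell+\frac1{16\pi}\int_{B_i}|\nabla v|^2\Big),\qquad i=1,\dots,N .
\]
Take logarithms, sum over $i$ and use \eqref{ell1}:
\[
16\pi N(\ell-\Theta-C)\le\|\nabla v\|_2^2\le2\lambda\ell+C .
\]
Since $\ell\to\infty$ and $\Theta/\ell\to0$, we obtain $8\pi N\le\lambda$. The inequality is strict because $\lambda\notin8\pi\N$.

On compact subsets of $\overline\Omega\setminus S$, the function $v$ is bounded, and so $u\le Ck\to0$. If $\lambda<16\pi$, then $S$ is a single point $x_0$, and conservation of mass gives $u\rightharpoonup\lambda\delta_{x_0}$.

\smallskip
\textit{Part c.} The constant $\alpha$ in Lemma~\ref{lem:life} can be chosen uniformly for data in a bounded subset of $C^2(\overline\Omega)$. Let $\eta>0$. By Part a, there is $t\in(T-\eta,T)$ with $e^{\alpha E(t)}<\min\{\frac1{16},\frac{\alpha\eta}4\}$. By continuous dependence, solutions with nearby data exist up to time $t$ and satisfy the same inequality. By Lemma~\ref{lem:life}, they blow up at a time in $(T-\eta,T+\eta)$.
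\end{proof}

\section{Further comments}\label{sec:comments}

Three questions are not settled here.
\begin{itemize}
\item \textit{The masses $\lambda=8\pi m$ with $m\ge2$.} All the mass can then lie in $m$ narrow peaks, so the proof of Lemma~\ref{lem:key} gives no contradiction. Lemma~\ref{lem:moment} does not apply either.
\item \textit{The local structure of the collapse.} Theorem~\ref{thm:collapse} gives the order of growth but no profile. When $S$ has several points, it does not say how the mass is shared among them. We have also not excluded points of $S$ on the boundary.
\item \textit{The exact growth at $\lambda=8\pi$.} Theorem~\ref{thm:critical} gives only an upper bound. We do not know whether one can take $\theta=0$, nor whether linear growth is attained in a disc.
\end{itemize}

\appendix
\vspace{0.5cm}
\noindent{\bf\Large Appendices}

\section{Dirichlet heat kernel}

The Dirichlet heat kernel $p_s(x,y)$ of a smooth bounded planar domain satisfies
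\begin{equation}\label{kernel}
p_s(x,y)+\sqrt s\,|\nabla_xp_s(x,y)|\le\frac Cs\exp\Big(-cs-c\,\frac{|x-y|^2}s\Big),\qquad s>0,
\end{equation}
with constants depending only on the domain. For $s\le1$, see \cite[Chapter IV, \S16]{LSU}. For $s>1$, the bound follows from the semigroup property and the positivity of the first Dirichlet eigenvalue.

\section{Functional inequalities}

The Moser--Trudinger inequality \cite{Moser} implies that, for every bounded open set $D\subset\R^2$ and $w\in H_0^1(D)$,
\begin{equation}\label{MT}
\frac1{|D|}\int_De^w\le C\exp\Big(\frac1{16\pi}\int_D|\nabla w|^2\Big).
\end{equation}
Here $C$ is an absolute constant, and the factor $1/16\pi$ cannot be lowered in any domain.

The sharp Gagliardo--Nirenberg inequality of \cite{DPD}, in the form used in \cite{BCC}, states that
\begin{equation}\label{GN}
\pi\int_{\R^2}g^6\le\int_{\R^2}|\nabla g|^2\int_{\R^2}g^4,\qquad g\in H^1(\R^2).
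\end{equation}
Ladyzhenskaya's inequality \cite[Chapter II]{LSU} gives
\begin{equation}\label{Lady}
\int_{\R^2}f^4\le2\int_{\R^2}f^2\int_{\R^2}|\nabla f|^2,\qquad f\in H^1(\R^2).
\end{equation}

\section{Concentration for the Liouville equation}

\begin{lemma}[{\cite[Theorem 1]{BrezisMerle}}]\label{lem:BM}
Let $B\subset\R^2$ be a disc, and let $-\Delta N=F$ in $B$ with $N=0$ on $\partial B$ and $\|F\|_{L^1(B)}\le1$. Then $\int_Be^{b|N|}\le C(b,B)$ for every $0<b<4\pi$.
\end{lemma}

\begin{lemma}[{\cite[Theorem 3]{BrezisMerle} and \cite{LiShafrir}}]\label{lem:LS}
Let $-\Delta w_n=V_ne^{w_n}$ in a disc $B\subset\R^2$, where $V_n\to V$ in $C(\overline B)$, $V>0$, and $\sup_n\int_Be^{w_n}<\infty$. Along a subsequence, either $(w_n)$ is bounded in $L^\infty_{\rm loc}(B)$, or
\[
V_ne^{w_n}\rightharpoonup\sum_{y\in Y}8\pi n_y\,\delta_y
\]
locally in $B$ in the sense of measures. Here $Y\subset B$ is a finite, possibly empty, set and the $n_y$ are positive integers.
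\end{lemma}

\begin{thebibliography}{99}
\small

\bibitem{BebernesLacey} J. W. Bebernes and A. A. Lacey, Global existence and finite-time blow-up for a class of nonlocal parabolic problems, \textit{Adv. Differential Equations} 2 (1997), 927--953.

\bibitem{BCC} A. Blanchet, E. A. Carlen and J. A. Carrillo, Functional inequalities, thick tails and asymptotics for the critical mass Patlak--Keller--Segel model, \textit{J. Funct. Anal.} 262 (2012), 2142--2230.

\bibitem{BrezisGallouet} H. Brezis and T. Gallou\"et, Nonlinear Schr\"odinger evolution equations, \textit{Nonlinear Anal.} 4 (1980), 677--681.

\bibitem{BrezisMerle} H. Brezis and F. Merle, Uniform estimates and blow-up behavior for solutions of $-\Delta u=V(x)e^u$ in two dimensions, \textit{Comm. Partial Differential Equations} 16 (1991), 1223--1253.

\bibitem{CLMP} E. Caglioti, P.-L. Lions, C. Marchioro and M. Pulvirenti, A special class of stationary flows for two-dimensional Euler equations: a statistical mechanics description, \textit{Comm. Math. Phys.} 143 (1992), 501--525.

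\bibitem{ChenLi} W. Chen and C. Li, Prescribing Gaussian curvatures on surfaces with conical singularities, \textit{J. Geom. Anal.} 1 (1991), 359--372.

\bibitem{DPD} M. Del Pino and J. Dolbeault, Best constants for Gagliardo--Nirenberg inequalities and applications to nonlinear diffusions, \textit{J. Math. Pures Appl.} 81 (2002), 847--875.

\bibitem{Hosono} T. Hosono, Global existence for the fully parabolic Keller--Segel system with critical mass on the plane, arXiv:2602.03768 (2026).

\bibitem{KavSuz} N. I. Kavallaris and T. Suzuki, On the finite-time blow-up of a non-local parabolic equation describing chemotaxis, \textit{Differential Integral Equations} 20 (2007), 293--308.

\bibitem{KSbook} N. I. Kavallaris and T. Suzuki, \textit{Non-Local Partial Differential Equations for Engineering and Biology}, Springer, 2018.

\bibitem{KellerSegel} E. F. Keller and L. A. Segel, Initiation of slime mold aggregation viewed as an instability, \textit{J. Theoret. Biol.} 26 (1970), 399--415.

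\bibitem{Lacey} A. A. Lacey, Thermal runaway in a non-local problem modelling Ohmic heating, Part I, \textit{European J. Appl. Math.} 6 (1995), 127--144.

\bibitem{LSU} O. A. Ladyzhenskaya, V. A. Solonnikov and N. N. Ural'tseva, \textit{Linear and Quasi-linear Equations of Parabolic Type}, Amer. Math. Soc., 1968.

\bibitem{LiShafrir} Y. Y. Li and I. Shafrir, Blow-up analysis for solutions of $-\Delta u=Ve^u$ in dimension two, \textit{Indiana Univ. Math. J.} 43 (1994), 1255--1270.

\bibitem{Moser} J. Moser, A sharp form of an inequality by N. Trudinger, \textit{Indiana Univ. Math. J.} 20 (1971), 1077--1092.

\bibitem{NagasakiSuzuki} K. Nagasaki and T. Suzuki, Asymptotic analysis for two-dimensional elliptic eigenvalue problems with exponentially dominated nonlinearities, \textit{Asymptotic Anal.} 3 (1990), 173--188.

\bibitem{SenbaSuzuki} T. Senba and T. Suzuki, Chemotactic collapse in a parabolic-elliptic system of mathematical biology, \textit{Adv. Differential Equations} 6 (2001), 21--50.

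\bibitem{Suzuki} T. Suzuki, \textit{Free Energy and Self-Interacting Particles}, Birkh\"auser, 2005.

\bibitem{Winkler} M. Winkler, Finite-time blow-up in the higher-dimensional parabolic-parabolic Keller--Segel system, \textit{J. Math. Pures Appl.} 100 (2013), 748--767.

\bibitem{Wolansky} G. Wolansky, A critical parabolic estimate and application to nonlocal equations arising in chemotaxis, \textit{Appl. Anal.} 66 (1997), 291--321.

\end{thebibliography}

\end{document}
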